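\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Lim}{\operatorname*{Lim}}
\newcommand{\e}{\varepsilon}
\newcommand{\lin}{\mathcal{L}}
\newcommand{\pker}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Geometric response for Lindblad dynamics\\
without a gap and in infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the response of fluxes in iso-spectral families of Lindbladians.
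Avron, Fraas and Graf found it to be geometric when the Lindbladian is bounded
and gapped and parallel transport is integrable. We remove all three
conditions: For every quantum dynamical semigroup and every stationary state,
the response matrix is the expectation of a commutator. We then prove the
corresponding formula for interacting fermions on an infinite lattice in a
gapped dark state. The Hall conductivity of such an open system equals that of
the closed system in the same state. We bound the error at finite field, for
all times if the bath cools.
\end{abstract}

\section{Introduction}

This paper is about the geometric response of open quantum systems, and about
how little it owes to the spectrum of the generator.

Let a Lindbladian $\lin$ be rotated slowly by unitaries with bounded generators
$G_\mu$. The main theorem of Avron, Fraas and Graf \cite[Theorem 10]{AFG} says
that the flux $\lin^*G_\mu$ responds to the driving with the coefficients
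\begin{equation}\label{old}
F_{\mu\nu}=-i\tr([G_\mu,G_\nu]\sigma),
\end{equation}
where $\sigma$ is the stationary state. It assumes that $\lin$ is bounded, that
$0$ is isolated in its spectrum, and that the rigidly rotated state is parallel
transported. The extension to extended systems of non-interacting fermions is
posed there as a problem. Simple systems already fall outside these hypotheses.

\begin{exa}[Atoms and insulators]
For an isolated atom with a bound state and an ionization continuum, $0$ is not
isolated in the spectrum of $\lin=-i[H,\cdot\,]$, however deep the bound state
is. For an infinite insulator in an electric field there is the further
difficulty that the driving acts everywhere. No estimate in trace norm can then
be expected to survive the thermodynamic limit.
\end{exa}

Albert, Bradlyn, Fraas and Jiang \cite{ABFJ,Albert} worked out parallel
transport and linear response for arbitrary manifolds of stationary states in
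finite dimension, where a gap is automatic. There are adiabatic theorems without
a gap, but they put other conditions in its place. The one in \cite{AFGG} needs
$\Ker\lin\oplus\overline{\Ran\lin}$ to exhaust the trace class, which fails for
the atom. Schmid \cite{Schmid} treats weakly dephasing generators in Schatten
norms with $p>1$. Salzmann's strong damping limit \cite{Salzmann} allows
unbounded generators if $e^{t\lin}\rho$ converges for every $\rho$. These
results describe the state to zeroth order, while response is an effect of first
order.

Our first result, Theorem~\ref{thm:small}, needs no such condition. The reason
is that the driving only produces deviations of the form $[G,\sigma]$, and on
these the ergodic theorem always holds. Eq.~(\ref{old}) remains true once the
conserved part of each $G_\mu$ is subtracted.

For closed extended systems with interactions, linear response was established
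by Bachmann, De Roeck and Fraas \cite{BDF}. Wesle, Marcelli, Miyao, Monaco and
Teufel \cite{WMMMT} obtained the Hall conductivity in a uniform field as a
commutator per unit volume. Less is known in the presence of a bath. Landau
levels with special jump operators are treated in \cite{AFG,ABFJ}. Tonielli,
Budich, Altland and Diehl \cite{TBAD} found a quantized response for a
topological dark state by a mean-field calculation. Shavit and Goldstein
\cite{SG} found quantization in a dissipative Chern insulator when a suitable
Hamiltonian dominates the dissipation. Jiang, Xiang and Wang \cite{JXW} found
additional Hall terms for independent particles in partially filled bands. We
know of no theorem for interacting open systems.

Our second result, Theorem~\ref{thm:large}, is such a theorem. The Hamiltonian
and the bath may be interacting and disordered, and the dissipation need not be
weak. The current is the virtual work of \cite{AFG}. It splits into a flux,
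whose response is geometric, and a part carried by excitations, which is of
second order in the field. The result holds for a longer time the better the
bath controls the excitations.

\section{Lindbladians and stationary states}

Script letters denote super operators, $\lin^*$ acts on observables, and
repeated Greek indices are summed. Until Section~\ref{sec:extended} states are
density matrices, and all we ask of the Lindbladian is:

\begin{assumption}[Lindbladian]\label{ass:L}
$\lin$ generates a strongly continuous semigroup of completely positive, trace
preserving maps on the trace class operators.
\end{assumption}

Put $\mathcal{M}_T=T^{-1}\int_0^Te^{t\lin}dt$. For any contraction semigroup,
$\pker x=\lim_{T\to\infty}\mathcal{M}_Tx$ exists exactly on
$\Ker\lin\oplus\overline{\Ran\lin}$, and $\pker$ projects that space on its
first summand.

The kernel is spanned by stationary states. Indeed, if $x=x^*$ is fixed, then so
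are its positive and negative parts, because $x=x_+-x_-$ is the only splitting
into positive operators whose traces add up to $\|x\|_1$. Let $R$ project on the
closed span of the ranges of all stationary states.

\begin{prop}[Conserved part]\label{prop:conserved}
For bounded $A$ the strong limit
$A^\natural=\lim_{T\to\infty}(\mathcal{M}_T^*A)R$ exists. The map
$A\mapsto A^\natural$ is a linear contraction and commutes with taking adjoints.
For $x\in\Ker\lin$ and bounded $A,B$,
\begin{gather}
\pker(Ax)=A^\natural x,\qquad \pker(xA)=xA^\natural,\label{PA}\\
\tr(xA^\natural B)=\tr(xAB^\natural)=\tr(xA^\natural B^\natural).\label{orth}
\end{gather}
In particular, the limits in Eq.~(\ref{PA}) exist in trace norm.
\end{prop}

The Hilbert space argument below is familiar from the ergodic theory of quantum
semigroups; see \cite{FV}.

\begin{proof}
Let $\sigma$ be a stationary state. On the closure of
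$\{A\sigma^{1/2}\}$ in Hilbert--Schmidt norm set
$S_t(A\sigma^{1/2})=(e^{t\lin^*}A)\sigma^{1/2}$. By the Kadison--Schwarz
inequality and stationarity, $S_t$ is a well defined contraction semigroup. It
is weakly, hence strongly, continuous. By the mean ergodic theorem, its averages
$M_T$ and their adjoints $M_T^\dagger$ converge strongly to the same orthogonal
projection $\Pi$.

Thus the uniformly bounded operators $\mathcal{M}_T^*A$ converge on the range of
every stationary state. So $A^\natural$ exists, and
$A^\natural\sigma^{1/2}=\Pi(A\sigma^{1/2})$. Testing against bounded operators
gives
\[
\mathcal{M}_T(A\sigma)=\bigl(M_T^\dagger(A\sigma^{1/2})\bigr)\sigma^{1/2},
\]
which tends to $A^\natural\sigma$ in trace norm. Hence
$A^\natural\sigma\in\Ker\lin$, and $A^\natural\sigma=RA^\natural\sigma$. As
$\sigma$ is arbitrary, $A^\natural=\lim R(\mathcal{M}_T^*A)R$, and therefore
$(A^*)^\natural=(A^\natural)^*$. For $x=\sigma$, the second half of
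Eq.~(\ref{PA}) follows by taking adjoints, and Eq.~(\ref{orth}) restates
$\Pi=\Pi^\dagger=\Pi^2$. Linearity gives all $x\in\Ker\lin$.
\end{proof}

\begin{exa}[Continuous spectrum]
For $\lin=-i[H,\cdot\,]$ with eigenprojections $P_j$, one has $R=\sum P_j$ and
$A^\natural=\sum P_jAP_j$. The functional $x\mapsto\tr((1-R)x)$ vanishes on
$\Ker\lin\oplus\overline{\Ran\lin}$. So $\pker$ is not everywhere defined if
$H$ has a continuous spectral subspace.
\end{exa}

\section{Controlled Lindbladians}

\begin{assumption}[Iso-spectral driving]\label{ass:U}
The unitaries $U(\phi)$ are $C^2$ in norm, the path $\phi(s)$, $0\le s\le1$, is
$C^2$, and $\lin_\phi\rho=U\lin(U^*\rho U)U^*$.
\end{assumption}

The generators are $G_\mu=iU^*\partial_\mu U$, and $G(s)=G_\nu\dot\phi^\nu$.
We solve $\e\dot\rho=\lin_{\phi(s)}\rho$ with a stationary initial state. In the
moving frame, $\tilde\rho=U^*\rho U$, this reads
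\begin{equation}\label{moving}
\dot{\tilde\rho}=(\e^{-1}\lin+\cG)\tilde\rho,\qquad
\cG=i[G,\cdot\,],\qquad \tilde\rho(0)=\sigma\in\Ker\lin .
\end{equation}

\subsection{Parallel transport}

Define $\tau(s)$ and $K_\mu$ by
\begin{equation}\label{transport}
\dot\tau=i[G^\natural,\tau],\quad\tau(0)=\sigma,\qquad
K_\mu=G_\mu-G_\mu^\natural .
\end{equation}
By Eq.~(\ref{PA}), $i[G^\natural,\cdot\,]=\pker\cG$ on the closed space
$\Ker\lin$. So $\tau(s)$ is a $C^2$ family of stationary states, unitarily
equivalent to $\sigma$. Moreover,
\[
y:=\cG\tau-\dot\tau=i[K_\nu,\tau]\dot\phi^\nu
\]
takes values in $\overline{\Ran\lin}$, and hence so does $\dot y$. The state
$U\tau U^*$ has velocity $-UyU^*$, with no component in $\Ker\lin_\phi$. It is
therefore the parallel transport of the initial state, and it may depend on the
path. In finite dimension the unitarity of parallel transport is known
\cite{ABFJ}.

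\subsection{Adiabatic evolution}

By Trotter's formula each $\e^{-1}\lin+\cG(s)$ generates contractions. A $C^1$
family of such generators with a common domain has a contracting propagator
$\cU(s,r)$, which preserves the domain and solves the forward and backward
equations on it \cite[Lemma 1]{AFGG}. Write $I[f](s)=\int_0^s\cU(s,r)f(r)dr$.
If $x(s)$ is $C^1$ and $\lin x(s)$ is continuous, Duhamel's formula is
\begin{equation}\label{duhamel}
x(s)=\cU(s,0)x(0)+I[\dot x-\e^{-1}\lin x-\cG x](s).
\end{equation}

\begin{prop}[Adiabatic evolution and its derivative]\label{prop:adiabatic}
As $\e\to0$, in trace norm and uniformly in $s$,
\[
\tilde\rho-\tau=o(1),\qquad
\dot{\tilde\rho}-\dot\tau=\cU(s,0)y(0)+o(1).
\]
If $\lin$ has a bounded inverse on $\overline{\Ran\lin}$ and $U,\phi$ are $C^3$,
the errors are $O(\e)$.
\end{prop}

\begin{proof}
Eq.~(\ref{duhamel}) shows that $I[\lin x]=O(\e)$ for each fixed $x$ as above. By
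a partition of unity, a continuous $f$ with values in $\overline{\Ran\lin}$ is a
uniform limit of such functions $\lin x$. Hence $I[f]=o(1)$. Now
Eq.~(\ref{duhamel}) for $x=\tau$ gives $\tilde\rho-\tau=I[y]=o(1)$.

Next apply Eq.~(\ref{duhamel}) to difference quotients of $\tilde\rho$ and pass
to the limit. Apply it also to $\dot\tau\in\Ker\lin$. The results are
\[
\dot{\tilde\rho}=\cU(s,0)\cG(0)\sigma+I[\dot\cG\tilde\rho],\qquad
\dot\tau=\cU(s,0)\dot\tau(0)+I[\ddot\tau-\cG\dot\tau].
\]
Their difference is $\cU(s,0)y(0)+I[\dot y]+I[\dot\cG(\tilde\rho-\tau)]$, and
the last two terms are $o(1)$. Under the additional hypotheses, take
$x=\lin^{-1}y$ and $x=\lin^{-1}\dot y$; no approximation is then needed.
\end{proof}

\section{Response of fluxes}

The flux of the generator $UG_\mu U^*$, per unit slow time, has the expectation
\[
j_\mu(s)=\e^{-1}\tr(UG_\mu U^*\lin_\phi\rho)=\e^{-1}\tr(G_\mu\lin\tilde\rho).
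\]
This makes sense even if $\lin^*G_\mu$ is unbounded. We come to the first main
result.

\begin{thm}[Geometric response without a gap]\label{thm:small}
Let Assumptions~\ref{ass:L} and \ref{ass:U} hold, and let $\sigma$ be any
stationary state. Define the antisymmetric matrix
\begin{equation}\label{F}
F_{\mu\nu}=-i\tr([K_\mu,K_\nu]\tau)
=-i\tr([G_\mu,G_\nu]\tau)+i\tr([G_\mu^\natural,G_\nu^\natural]\tau).
\end{equation}
Then, as $\e\to0$:
\begin{enumerate}
\item[(a)] $\int_0^sj_\mu\,dr=\int_0^sF_{\mu\nu}\dot\phi^\nu dr+o(1)$, uniformly
in $s$.
\item[(b)] $j_\mu(s)=F_{\mu\nu}\dot\phi^\nu+\tr(G_\mu\,\cU(s,0)y(0))+o(1)$,
uniformly in $s$. The middle term vanishes if $\dot\phi(0)=0$. If
$e^{t\lin}y(0)\to0$ as $t\to\infty$, it is $o(1)$ uniformly on $[s_0,1]$ for each
$s_0>0$.
\end{enumerate}
Under the additional hypotheses of Prop.~\ref{prop:adiabatic}, the remainders in
the two formulas are $O(\e)$. If $\tau=P/\tr P$ for a projection $P$, with
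parallel displacements $\partial_\mu P=-i[K_\mu,P]$, then $F$ is the adiabatic
curvature
\[
F_{\mu\nu}=-i\tr(P[\partial_\mu P,\partial_\nu P])/\tr P .
\]
\end{thm}

The integrability condition of \cite{AFG} is $\pker[G_\nu,\sigma]=0$, that is,
$[G_\nu^\natural,\sigma]=0$. Then $\tau=\sigma$ and Eq.~(\ref{F}) reduces to
Eq.~(\ref{old}). A formula of the type (\ref{F}) for gapped dephasing
Lindbladians is in \cite[Appendix B]{AFG}.

\begin{proof}
By Eq.~(\ref{moving}),
\[
j_\mu=-\tr(G_\mu y)+\tr\bigl(G_\mu(\dot{\tilde\rho}-\dot\tau)\bigr)
-\tr\bigl(G_\mu\cG(\tilde\rho-\tau)\bigr).
\]
The first term is $-i\tr([G_\mu,K_\nu]\tau)\dot\phi^\nu$. By Eq.~(\ref{orth}) its
coefficient equals both expressions in Eq.~(\ref{F}).
Prop.~\ref{prop:adiabatic} now gives the formula in (b), and it gives (a) after
the second term is integrated by parts. For $s\ge\e T$ we have
\[
\|\cU(s,0)y(0)\|_1\le\|\cU(\e T,0)y(0)\|_1\le\|e^{T\lin}y(0)\|_1+C\e T,
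\]
which completes (b). The curvature formula follows from
$P\,\partial_\mu P\,\partial_\nu P=PK_\mu(1-P)K_\nu P$ and
$\tr[PK_\mu P,PK_\nu P]=0$.
\end{proof}

\begin{rem}[Sudden start]
The middle term in (b) is present with a gap as well, since $j_\mu(0)=0$ whatever
the initial velocity.
\end{rem}

\section{Extended systems}\label{sec:extended}

\subsection{Extensive observables}

Consider the algebra of fermions on $\Z^d$ with finitely many orbitals per site.
Some or all orbitals carry unit charge. The charge at $x$ is $q_x$, and
$Q=\sum q_x$. An operator is \emph{neutral} if it is even and commutes with $Q$.
From now on states are even positive normalized functionals.

Let $|x|$ be the maximum norm and $\Lambda_r(x)$ the cube $|y-x|\le r$. Let
$\cE_S$ be the conditional expectation on the algebra of $S\subset\Z^d$ with
respect to the tracial state. It is a contraction, commutes with on-site gauge
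transformations, and $\cE_S\cE_{S'}=\cE_{S\cap S'}$ \cite{AM}. Put
\[
\theta_{x,r}(Z)=\|Z-\cE_{\Lambda_r(x)}Z\|,\qquad
\|Z\|_{x,k}=\|Z\|+\sup_r(1+r)^k\theta_{x,r}(Z).
\]
$Z$ is \emph{almost local} if these norms are finite for all $k$. An
\emph{extensive observable} $A$ is a family of even self-adjoint $A_x$ with
$\sup_x\|A_x\|_{x,k}<\infty$ for all $k$. A bounded family $Z_x$ is
\emph{short-ranged} if $\theta_{x,r}(Z_x)\le Ce^{-ar^\beta}$ for some $a>0$ and
$0<\beta\le1$.

We write $[A,Z]=\sum_x[A_x,Z]$. Super operators act on $A$ term by term, and
$[A,A']$ is the family $[A_x,A']$. The commutators $[A_x,A'_y]$ decay faster than
any power of $|x-y|$ in all the norms, so $i[A,A']$ is again extensive. The
expectation per site is
\[
\bar\rho(A)=\Lim_{L\to\infty}|\Lambda_L|^{-1}\rho(A_{\Lambda_L}),\qquad
A_{\Lambda_L}=\sum_{x\in\Lambda_L(0)}A_x .
\]
Here $\Lim$ is the limit along any fixed free ultrafilter. It is an ordinary
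limit in the periodic case, and it commutes with time integrals of
equicontinuous functions. We shall often \emph{resum}: If $c_{xy}$ decays rapidly
in $|x-y|$, uniformly, then the mean over $x$ of $\sum_yc_{xy}$ equals the mean
over $y$ of $\sum_xc_{xy}$, because the sums differ by a boundary term. For
instance, $\bar\rho([A,A'])=-\bar\rho([A',A])$.

\begin{assumption}[Local Lindbladian]\label{ass:local}
On even almost local operators $\lin^*=\sum_x\lin_x^*$, where
\[
\lin_x^*Z=i[H_x,Z]+\sum_\alpha\bigl(\Gamma_{x\alpha}^*[Z,\Gamma_{x\alpha}]
+[\Gamma_{x\alpha}^*,Z]\Gamma_{x\alpha}\bigr).
\]
The finitely many families $\Gamma_{x\alpha}$ are short-ranged and have definite
parity and charge. The generators are
$G_\mu=\sum_y\bigl((\ell_\mu\cdot y)q_y+G^0_{\mu,y}\bigr)$ with
$\ell_\mu\in\mathbb{R}^d$. Both $H$ and $G_\mu^0$ are neutral, short-ranged
extensive observables.
\end{assumption}

The derivation $\nabla_\mu=i[\,\cdot\,,G_\mu]$ preserves the class of neutral
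extensive observables, as does $\lin^*$. We drive at constant velocity $E$,
$|E|\le1$, by $U=\exp(-itE^\nu G_\nu)$. In the moving frame the generator is
\[
\lin_E^*=\lin^*+E^\nu\nabla_\nu .
\]
If the $G_\mu$ are the positions $X_\mu=\sum y_\mu q_y$, then $E$ is a uniform
electric field.

\begin{prop}[Locality]\label{prop:LR}
$\lin_E^*$ generates a semigroup of unital completely positive maps on the even
algebra. On almost local operators it solves the Heisenberg equation in each of
the norms, and
\[
\|e^{t\lin_E^*}Z\|_{x,k}\le C_k(1+t)^{k/\beta}\|Z\|_{x,k}.
\]
The same holds, for both signs of $t$, for the evolution by any short-ranged
Hamiltonian.
\end{prop}

This is a Lieb--Robinson bound. Appendix~\ref{app:LR} gives the proof.

\subsection{Dark states}

Let $D_x=\sum_\alpha\Gamma_{x\alpha}^*\Gamma_{x\alpha}$. For a state $\omega$ with
GNS vector $\Omega$, put $\sd(Z)=\|(Z-\omega(Z))\Omega\|$. Call an extensive
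observable $B$ \emph{diagonal} if $\omega([B,Z])=0$ for all almost local $Z$.

\begin{assumption}[Gapped dark state]\label{ass:dark}
$\Gamma_{x\alpha}\Omega=0$, and $H$ and $Q$ are diagonal. For some $\lambda\ge0$
and $g>0$, the observable $W=H+\lambda D$ satisfies
\[
\omega(Z^*[W,Z])\ge g\,\sd(Z)^2
\]
for all even almost local $Z$.
\end{assumption}

This is a gap for a Hamiltonian. It may come from $H$, from the bath, or from
both. We do not assume a gap for $\lin$, nor that other states relax to $\omega$.

\begin{prop}[Fluctuations]\label{prop:var}
The state $\omega$ is stationary. With $g_1=g/\sqrt{1+\lambda^2}$, and for even
almost local $Z$,
\begin{gather}
\sd(e^{t\lin^*}Z)\le\sd(Z),\qquad \sd(\lin^*Z)\ge g_1\sd(Z),\label{var1}\\
\sd(Z-\lin^*Z)^2\ge(1+g_1^2)\sd(Z)^2.\label{var2}
\end{gather}
If $Z\Omega=0$, then $(\lin^*Z)\Omega=0$.
\end{prop}

\begin{proof}
Darkness gives $(\lin^*Z)\Omega=[iH-D,Z]\Omega$, and it makes $D$ diagonal. Hence
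$\omega\circ\lin^*=0$. For any derivation $\delta$ with $\omega\circ\delta=0$,
\begin{equation}\label{ideal}
Z\Omega=0\ \Longrightarrow\ (\delta Z)\Omega=0,
\end{equation}
since $\omega(Z'\delta Z)=-\omega((\delta Z')Z)$. This proves the last claim. The
first inequality is Kadison--Schwarz. For the others, let $\omega(Z)=0$. Then
$\omega(Z^*\lin^*Z)=i\xi-\eta$, where $\xi=\omega(Z^*[H,Z])$ is real and
$\eta=\sum\|\Gamma_{x\alpha}Z\Omega\|^2\ge0$. As
$\xi+\lambda\eta\ge g\sd(Z)^2$,
\[
\sd(Z)\sd(\lin^*Z)\ge|i\xi-\eta|\ge g_1\sd(Z)^2 .
\]
Finally, $\sd(Z-\lin^*Z)^2=\sd(Z)^2+2\eta+\sd(\lin^*Z)^2$.
\end{proof}

\subsection{Currents}

Let $\nabla_\mu^x=i[\,\cdot\,,G_\mu-(\ell_\mu\cdot x)Q]$, which agrees with
$\nabla_\mu$ on neutral operators. The virtual work of \cite{AFG} is the neutral
extensive observable
\begin{equation}\label{J}
J_{\mu,x}=\nabla_\mu^xH_x+i\sum_\alpha\bigl(\Gamma_{x\alpha}^*\nabla_\mu^x
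\Gamma_{x\alpha}-(\nabla_\mu^x\Gamma_{x\alpha})^*\Gamma_{x\alpha}\bigr).
\end{equation}
If $\ell_\mu=0$, or if the jumps conserve charge, then
$J_{\mu,x}=\lin_x^*G_\mu$, so $J_\mu$ is the flux of $G_\mu$. For $G_\mu=X_\mu$
it is the total current, including its dissipative part. If $\Gamma_{x\alpha}$
exchanges charge with the bath, Eq.~(\ref{J}) counts that charge as entering or
leaving at $x$.

\begin{prop}[Splitting the current]\label{prop:split}
There are neutral extensive observables $K_\mu$ such that, for all almost local
$Z$,
\begin{equation}\label{K}
\omega(\nabla_\mu Z)=\omega(i[Z,K_\mu]).
\end{equation}
For any such choice there are neutral diagonal $B_\mu$ with
$\omega(B_{\mu,x})=0$ and
\begin{equation}\label{split}
\bar\rho(J_\mu)=\bar\rho(\lin^*K_\mu)+\bar\rho(B_\mu)
\end{equation}
in every state $\rho$. If $\ell_\mu=0$ one may take $K_\mu=G_\mu$, $B_\mu=0$.
\end{prop}

The $K_\mu$ are the quasi-adiabatic generators of \cite{HW,BMNS}. For
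$G_\mu=X_\mu$ they are the off-diagonal positions of \cite{WMMMT}.

\begin{proof}
Choose a real function $w$, integrable against all powers of $|t|$, with
$\int w(t)e^{it\xi}dt=1/(i\xi)$ for $|\xi|\ge g$. It is obtained by cutting off
$1/(i\xi)$ smoothly and symmetrically near $0$. By Prop.~\ref{prop:LR}, the map
$\mathcal{I}=\int w(t)e^{it[W,\cdot\,]}dt$ is bounded in all the norms.

In the even sector of the GNS space, the almost local vectors form an invariant
core for the generator of the evolution by $W$. On $\Omega^\perp$ that generator
is therefore at least $g$. So for even self-adjoint $Z'$,
\[
\mathcal{I}(i[W,Z'])\Omega=(Z'-\omega(Z'))\Omega,
\]
and hence $\omega([Z,Z'])=\omega([Z,\mathcal{I}(i[W,Z'])])$. Sum this over the
local terms $Z'$ of $G_\mu$, and exchange that sum with the one in $W$; the double
sum converges absolutely. We get Eq.~(\ref{K}) with
$K_{\mu,x}=\mathcal{I}(\nabla_\mu W_x)$.

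Define $B_{\mu,x}$ by Eq.~(\ref{J}) with $\nabla_\mu^x$ replaced by
$\delta^x=\nabla_\mu^x-i[\,\cdot\,,K_\mu]$. Then
$J_{\mu,x}-B_{\mu,x}=\sum_y\lin_x^*K_{\mu,y}$, and resummation gives
Eq.~(\ref{split}). Since $\omega\circ\delta^x=0$, Eq.~(\ref{ideal}) shows that the
sum over $\alpha$ in $B_{\mu,x}$ annihilates $\Omega$. It is self-adjoint, and
hence diagonal. The remaining term $\delta^xH_x=\delta^0H_x$ has zero expectation,
and
\[
\sum_x\omega([\delta^0H_x,Z])=-\omega([H,\delta^0Z])=0.\qedhere
\]
\end{proof}

\subsection{Quasi-particles}

Linear response will need nothing more. To reach long times at a fixed field we
must prevent the excitations made by the field from multiplying.

\begin{assumption}[No heating]\label{ass:heat}\hfill
\begin{enumerate}
\item[(A)] $\omega\circ\Phi$ is the Fock vacuum for a parity preserving
automorphism $\Phi$. For every $k$ there is $k'$ with
$\|\Phi^{\pm1}Z\|_{x,k}\le C_k\|Z\|_{x,k'}$ for all $x$ and all even $Z$. We write
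$N_x$ for the image under $\Phi$ of the number of fermions at $x$, and
$n(\rho)=\bar\rho(N)$.
\item[(B)] There are a neutral extensive observable $V$ and constants $\kappa>0$,
$\gamma\ge0$ such that, in all states,
\[
\kappa\,n(\rho)\le\bar\rho(V)\le\kappa^{-1}n(\rho),\qquad
\bar\rho(\lin^*V)\le-\gamma\,n(\rho).
\]
\end{enumerate}
\end{assumption}

We say that the bath \emph{cools} if $\gamma>0$. The case $\gamma=0$ includes
systems that do not relax at all. Part (A) is compatible with a nonzero Chern
number, since uncharged spectator orbitals may be added; see
Example~\ref{exa:chern}.

\begin{prop}[Dilute excitations]\label{prop:dilute}
Let Assumptions~\ref{ass:local}, \ref{ass:dark} and \ref{ass:heat}(A) hold, and
let $A$ be extensive.
\begin{enumerate}
\item[(i)] $|\bar\rho(A)-\bar\omega(A)|\le C_A\sqrt{n(\rho)}$ in all states.
\item[(ii)] If $A$ is diagonal, $|\bar\rho(A)-\bar\omega(A)|\le C_A\,n(\rho)$.
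\item[(iii)] If $A$ is neutral, $A-\lin^*Y$ is diagonal for some neutral extensive
$Y$.
\end{enumerate}
\end{prop}

Part (iii) stands in for the inverse of $\lin$. The proof is in
Appendix~\ref{app:dilute}.

\section{Response per unit volume}

Let $\rho_t=\omega\circ e^{t\lin_E^*}$, and define
\begin{equation}\label{Fbar}
F_{\mu\nu}=-i\,\bar\omega([K_\mu,K_\nu]).
\end{equation}
This matrix is antisymmetric. Two solutions of Eq.~(\ref{K}) differ by a diagonal
observable, which drops out of Eq.~(\ref{Fbar}). So $F$ depends only on $\omega$
and the $G_\mu$. Our second main result bounds
\[
r_\mu(T)=\Bigl|\frac1T\int_0^T\bar\rho_t(J_\mu)\,dt-F_{\mu\nu}E^\nu\Bigr| .
\]

\begin{thm}[Geometric response in infinite volume]\label{thm:large}
Let Assumptions~\ref{ass:local} and \ref{ass:dark} hold. There are constants $C$
and $m$ such that, for $T\ge1$ and $|E|\le1$:
\begin{enumerate}
\item[(a)] $r_\mu(T)\le C|E|\,(T^{-1}+|E|T^m)$. In particular, $F$ is the matrix of
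linear response coefficients at zero frequency.
\item[(b)] If Assumption~\ref{ass:heat} also holds and $|E|T\le1$, then
\[
r_\mu(T)\le C|E|\,(T^{-1/2}+|E|T).
\]
The term $|E|T$ can be dropped if $\ell_\mu=0$.
\item[(c)] If Assumption~\ref{ass:heat} holds with $\gamma>0$, then for all
$T\ge1$
\[
r_\mu(T)\le C|E|\,(T^{-1}+|E|).
\]
Moreover, every stationary state $\rho$ of the driven system satisfies
$|\bar\rho(J_\mu)-F_{\mu\nu}E^\nu|\le C|E|^2$.
\end{enumerate}
\end{thm}

If all $\ell_\mu$ vanish, Eq.~(\ref{Fbar}) is Eq.~(\ref{old}) per unit volume. For
$G_\mu=X_\mu$ it is the formula obtained for closed systems in \cite{WMMMT}, where
the almost stationary states carry that current up to $O(|E|^\infty)$. Those states
are built by a unitary dressing of the ground state. Here the dynamics is not
unitary, and we estimate the excitations directly.

\begin{proof}
(a) For neutral almost local $Z$, Duhamel's formula reads
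\[
\rho_t(Z)=\omega(Z)+E^\nu\int_0^t\rho_{t-t'}(\nabla_\nu e^{t'\lin^*}Z)\,dt'.
\]
Insert it into itself once, and use Prop.~\ref{prop:LR} and Eq.~(\ref{K}). For
neutral extensive $A$ and some $m$, this gives
\begin{equation}\label{kubo}
\bar\rho_t(A)=\bar\omega(A)+E^\nu\int_0^t\bar\omega(i[e^{t'\lin^*}A,K_\nu])\,dt'
+O\bigl(|E|^2(1+t)^m\bigr).
\end{equation}

Consider the seminorm $|A|_\omega=\Lim|\Lambda_L|^{-1/2}\sd(A_{\Lambda_L})$. For
self-adjoint $Z$ the gap condition says $2g\sd(Z)^2\le\omega([Z,[W,Z]])$. Dropping
a boundary term, we find
\[
2g|A|_\omega^2\le\Lim|\Lambda_L|^{-1}\sum_{x\in\Lambda_L(0)}\omega([A,[W,A_x]]).
\]
So $|A|_\omega$ is finite, and it vanishes for diagonal $A$. The uncertainty
relation gives $|\bar\omega([A,A'])|\le2|A|_\omega|A'|_\omega$. Both inequalities
(\ref{var1}) pass to $|\cdot|_\omega$.

It follows that $B_\mu$ does not contribute to the linear term of
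Eq.~(\ref{kubo}). For $A=\lin^*K_\mu$ the integral is elementary. By
Eq.~(\ref{split}),
\[
\bar\rho_t(J_\mu)=F_{\mu\nu}E^\nu+E^\nu\bar\omega(i[e^{t\lin^*}K_\mu,K_\nu])
+O\bigl(|E|^2(1+t)^m\bigr).
\]
The time average $M=T^{-1}\int_0^Te^{t\lin^*}K_\mu dt$ satisfies
\[
g_1|M|_\omega\le|\lin^*M|_\omega
=T^{-1}|e^{T\lin^*}K_\mu-K_\mu|_\omega\le2T^{-1}|K_\mu|_\omega ,
\]
and (a) follows.

For (b) and (c), write $u_t(A)=\bar\rho_t(A)-\bar\omega(A)$. For neutral extensive
$A$, the second time derivative of $\rho_t(A_x)$ is bounded uniformly in $x$. Hence
\begin{equation}\label{eom}
\frac{d}{dt}u_t(A)=u_t(\lin^*A)+E^\nu\bar\rho_t(\nabla_\nu A).
\end{equation}
Take $A=K_\mu$ and note that $\bar\omega(\nabla_\nu K_\mu)=-F_{\mu\nu}$. With
Eq.~(\ref{split}) we obtain the exact identity
\begin{equation}\label{exact}
\bar\rho_t(J_\mu)-F_{\mu\nu}E^\nu
=\frac{d}{dt}u_t(K_\mu)-E^\nu u_t(\nabla_\nu K_\mu)+u_t(B_\mu).
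\end{equation}
Let $p(t)=\bar\rho_t(V)$, which is comparable to $n(\rho_t)$, and let $p_*$ be its
maximum on $[0,T]$. By Prop.~\ref{prop:dilute}(i, ii),
\begin{equation}\label{master}
r_\mu(T)\le C\bigl(T^{-1}\sqrt{p_*}+|E|\sqrt{p_*}+p_*\bigr),
\end{equation}
where the last term is absent if $B_\mu=0$.

It remains to bound $p$. Since $p(t)\ge0=p(0)$, the derivative
$\dot p(0)=E^\nu\bar\omega(\nabla_\nu V)$ is non-negative for every $E$. So
$\bar\omega(\nabla_\nu V)=0$, and Eq.~(\ref{eom}) gives
\begin{equation}\label{lyap}
\dot p\le-\gamma\kappa\,p+E^\nu u_t(\nabla_\nu V).
\end{equation}

(b) By Prop.~\ref{prop:dilute}(iii), $\nabla_\nu V$ is the sum of a flux
$\lin^*Y_\nu$ and a diagonal observable. Part (ii) and Eq.~(\ref{eom}) then give
\[
u_t(\nabla_\nu V)=\frac{d}{dt}u_t(Y_\nu)+O(|E|)+O(p).
\]
Integrating Eq.~(\ref{lyap}) and using part (i), we get
\[
p(t)\le C\Bigl(|E|\sqrt{p(t)}+|E|^2t+|E|\int_0^tp\,dt'\Bigr).
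\]
The first term is at most $p(t)/2+C'|E|^2$. By Gronwall's inequality,
$p(t)\le C|E|^2(1+t)e^{C|E|t}$. So $p_*\le C|E|^2T$, and Eq.~(\ref{master}) gives
both claims, as $|E|T^{1/2}\le T^{-1/2}$.

(c) The last term of Eq.~(\ref{lyap}) is at most
$C|E|\sqrt p\le\gamma\kappa p/2+C'|E|^2$. Hence $p\le C|E|^2$ at all times, and
Eq.~(\ref{master}) gives the first claim. For a stationary state of the driven
system, Eqs.~(\ref{exact}) and (\ref{lyap}) hold with vanishing time derivatives.
The same estimates give the second claim.
\end{proof}

\subsection{The Hall conductivity}

Take $d=2$ and $G_\mu=X_\mu$. By Theorem~\ref{thm:large}(a), the longitudinal
conductivity vanishes and the Hall conductivity is $F_{12}$. The theorem also applies
to the closed system with Hamiltonian $W$, and gives the same number. Whatever
quantization is known for the closed system therefore carries over. For example,
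$2\pi F_{12}$ is an integer for the periodic gapped ground states of \cite{WMMMT}
that lie in an invertible phase; this is deduced there from the work of Kapustin and
Sopenko \cite{KS}.

\begin{exa}[A bath for any gapped ground state]
Let $\omega$ be a charge invariant gapped ground state of a neutral, short-ranged
$H$. Let $A_x$ be uniformly bounded neutral operators of finite range. Following
\cite{DCL}, put
\[
\Gamma_x=\int f(t)\,e^{it[H,\cdot\,]}A_x\,dt,
\]
where $|f(t)|\le Ce^{-\sqrt{|t|}}$ and $\int f(t)e^{it\xi}dt=0$ for $\xi\ge0$. Then
$\Gamma_x\Omega=0$, and $\Gamma_x$ is short-ranged by Eq.~(\ref{tail}) below. So
Theorem~\ref{thm:large}(a) applies at any strength of the interaction and of the
coupling to the bath.
\end{exa}

\begin{exa}[Chern insulator with an interacting bath]\label{exa:chern}
Let $h$ be a bounded one-particle Hamiltonian of finite range with $0$ outside its
spectrum. Its Fermi projection $P=1-P_\perp$ has an exponentially decaying kernel.
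Let $H$ be the second quantization of $h$ and $\omega$ the Fermi sea. Suppressing
orbital indices, particles and holes are annihilated by
\[
b_x=a(P_\perp\delta_x),\qquad c_x=a^*(P\delta_x).
\]
As jumps take any monomials in $b,c,b^*,c^*$ at nearby sites, with bounded
coefficients, that end on an annihilator and have $k\ge0$ more annihilators than
creators. Examples are scattering $b_y^*b_x$, recombination $c_yb_x$, loss $b_x$ and
gain $c_x$. The first two conserve charge and make $\lin$ quartic.
Assumptions~\ref{ass:local} and \ref{ass:dark} hold with $\lambda=0$.

To verify Assumption~\ref{ass:heat}, add an uncharged, decoupled copy with
Hamiltonian $-h$ and jumps $b'_x=a'(P\delta_x)$, $c'_x=a'^*(P_\perp\delta_x)$. This
changes neither the current nor its evolution. The operators $b_x+b'_x$ and
$c_x+c'_x$ are a complete set of canonical fermions annihilating $\Omega$. The
corresponding $\Phi$ is composed of an on-site particle-hole transformation and the
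second quantization of
\[
u=\begin{pmatrix}P_\perp&P\\P&P_\perp\end{pmatrix}=e^{i\pi(1-u)/2}.
\]
So (A) follows from Prop.~\ref{prop:LR}. Let
$V_x=b_x^*b_x+c_x^*c_x+b_x'^*b'_x+c_x'^*c'_x$. Resummation gives
$\bar\rho(V)=n(\rho)$ and, as $[h,P]=0$, also $\bar\rho([H,V])=0$. Each jump
satisfies $[V,\Gamma]=-k\Gamma$, and so contributes $-2k\,\bar\rho(\Gamma^*\Gamma)$
to $\bar\rho(\lin^*V)$. Thus (B) holds with $\gamma=0$. It holds with $\gamma>0$ if
loss and gain act in all orbitals at rates bounded below.

For $K_\mu$ we may take the second quantization of
$Px_\mu P_\perp+P_\perp x_\mu P$, since its difference from $x_\mu$ commutes with
$P$. Therefore
\[
F_{12}=-i\,\overline{\tr}\bigl(P[\partial_1P,\partial_2P]\bigr),\qquad
\partial_\mu P=i[P,x_\mu],
\]
where $\overline{\tr}$ is the trace per site. For periodic $h$, and almost surely for
ergodic $h$, $2\pi F_{12}$ is an integer, the Chern number of $P$ \cite{BES}. With
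loss and gain alone the fermions do not interact, which is the setting proposed in
\cite{AFG}.
\end{exa}

\section{Concluding remarks}

The response of fluxes to iso-spectral driving is the expectation of the commutator
of the generators of parallel transport. For density matrices this holds for every
Lindbladian, though we have kept the hypothesis of \cite{AFG} that the $G_\mu$ are
bounded. In infinite volume it holds on time average for gapped dark states, with
extensive generators or positions. We have not treated mixed stationary states of
extended systems, for which \cite{JXW} suggests further terms. We do not claim that
the exponents in Theorem~\ref{thm:large} are optimal.

\appendix

\section{Locality}\label{app:LR}

Lieb--Robinson bounds for sums of strictly local Lindbladians are in \cite{NVZ}. Our
jump operators have tails, so we give a proof. It uses the method of single-site
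oscillations; compare \cite{MZ}.

\begin{proof}[Proof of Prop.~\ref{prop:LR}]
Absorb $-E^\nu G^0_\nu$ into $H$. Neutrality will not be used. Truncate to a cube
$\Lambda$ by keeping the terms with $x\in\Lambda$ and applying $\cE_\Lambda$ to $H_x$
and $\Gamma_{x\alpha}$. This gives a bounded Lindbladian $\lin_\Lambda^*$ with the
same decay constants. All bounds below are uniform in $\Lambda$.

Let $\Delta_y=1-\cE_{\{y\}^c}$. Telescoping gives
$\|Z-\cE_{S^c}Z\|\le\sum_{z\in S}\|\Delta_zZ\|$. For even $Z$, and $Z'$ supported in
$S$, it follows that
\begin{equation}\label{comm}
\|[Z,Z']\|\le2\|Z'\|\sum_{z\in S}\|\Delta_zZ\|.
\end{equation}

Let $\lin_{(y)}^*$ be obtained from $\lin_\Lambda^*$ by applying $\cE_{\{y\}^c}$ to
each $H_x$ and $\Gamma_{x\alpha}$, leaving the on-site linear potential as it is. It
generates contractions and commutes with $\Delta_y$. The difference
$(\lin_\Lambda^*-\lin_{(y)}^*)Z$ is a sum over $x$ of terms $Z''[Z,Z']$ and
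$[Z,Z']Z''$. In each, $Z'$ is short-ranged around $x$, $Z''$ is bounded, and one of
the two has norm $O(e^{-a|x-y|^\beta})$. Expand $Z'$ in the shells
$Z'_r=(\cE_{\Lambda_r(x)}-\cE_{\Lambda_{r-1}(x)})Z'$. Then
\[
\|Z''\|\,\|Z'_r\|\le C\min\bigl(e^{-a|x-y|^\beta},e^{-ar^\beta}\bigr).
\]
Use Eq.~(\ref{comm}), sum over $r$ and $x$, and recall that $r^\beta$ is subadditive.
For some $b>0$ this gives
\[
\|(\lin_\Lambda^*-\lin_{(y)}^*)Z\|\le C\sum_ze^{-2b|y-z|^\beta}\|\Delta_zZ\|.
\]
For $Z(t)=e^{t\lin_\Lambda^*}Z$, Duhamel's formula now yields
\[
\|\Delta_yZ(t)\|\le\|\Delta_yZ\|
+2C\int_0^t\sum_ze^{-2b|y-z|^\beta}\|\Delta_zZ(t')\|\,dt'.
\]
If $Z$ is supported in $S$, Gronwall's inequality bounds
$\sup_ye^{b\,\mathrm{dist}(y,S)^\beta}\|\Delta_yZ(t)\|$ by $2\|Z\|e^{vt}$ for some $v$.
Apply this to $\cE_{\Lambda_{r/2}(x)}Z$ and sum over $y\notin\Lambda_r(x)$. For some
$b'>0$ we get
\begin{equation}\label{tail}
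\theta_{x,r}(Z(t))\le2\theta_{x,r/2}(Z)+\|Z\|\min\bigl(2,Ce^{vt-b'r^\beta}\bigr),
\end{equation}
which implies the stated bound.

For large $k$, $\|(\lin_\Lambda^*-\lin_E^*)Z\|\le o(1)\|Z\|_{0,k}$ as
$\Lambda\uparrow\Z^d$. By Duhamel's formula the truncated evolutions converge in norm,
locally uniformly in $t$. Being bounded in all the norms $\|\cdot\|_{x,k}$, they
converge in each of them. Complete positivity, the semigroup law, the bounds and the
integrated Heisenberg equation pass to the limit.
\end{proof}

\section{Dilute excitations}\label{app:dilute}

We split an observable into a part that creates excitations from the vacuum or
returns them to it, and a part that annihilates the vacuum. The second part is bounded
by the number of excitations, as in proofs of the stability of gaps \cite{BH}.

\begin{proof}[Proof of Prop.~\ref{prop:dilute}]
For (i) and (ii), conjugate by $\Phi$, so that $\Omega$ is the Fock vacuum and $N_z$
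the number of fermions at $z$. Let $\Pi_{z,r}$ project on the even configurations
whose lexicographically first occupied site is $z$ and whose farthest occupied site is
at distance $r$ from $z$. In the even sector these projections add up to the
projection on $\Omega^\perp$. For $\psi\in\Ran\Pi_{z,r}$ let
\[
T_{z,r}(\psi)=|\psi\rangle\langle\Omega|+|\Omega\rangle\langle\psi|,
\]
regarded as an element of the algebra of $\Lambda_r(z)$. It is even, real linear in
$\psi$, has norm $\|\psi\|$, and maps $\Omega$ to $\psi$. Since $z$ is occupied in
$\psi$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{T}
|\rho(T_{z,r}(\psi))|\le2\|\psi\|\,\rho(N_z)^{1/2}.
\end{equation}

Let $Z$ be even, self-adjoint and almost local. Every configuration in $\Ran\Pi_{z,r}$
has an occupied site at distance at least $(|z-x|+r)/3$ from $x$. Hence
\begin{equation}\label{amp}
\|\Pi_{z,r}Z\Omega\|\le\min\bigl(\sd(Z),\,C_k\|Z\|_{x,k}(1+|z-x|+r)^{-k}\bigr).
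\end{equation}
Put $Z^\flat=\sum_{z,r}T_{z,r}(\Pi_{z,r}Z\Omega)$. The geometric mean of the two bounds
shows that, for a suitable $k'$,
\begin{equation}\label{flat}
Z^\flat\Omega=(Z-\omega(Z))\Omega,\qquad
\|Z^\flat\|_{x,k}\le C_k\,\sd(Z)^{1/2}\|Z\|_{x,k'}^{1/2}.
\end{equation}

The rest, $Z'=Z-\omega(Z)-Z^\flat$, is self-adjoint and annihilates $\Omega$. Let
$Z'_r$ be its compression to the Fock space of $\Lambda_r(x)$, regarded as an element
of the algebra of that cube, and let $Z'_{-1}=0$. Then
$\|Z'-Z'_r\|\le2\theta_{x,r}(Z')$. Each $Z'_r-Z'_{r-1}$ is self-adjoint and annihilates
the vacuum of the cube, so
\[
\pm(Z'_r-Z'_{r-1})\le\|Z'_r-Z'_{r-1}\|\sum_{z\in\Lambda_r(x)}N_z .
\]
Summing over $r$ gives, for large $k$,
\begin{equation}\label{rest}
|\rho(Z')|\le C\|Z\|_{x,k}\sum_z(1+|z-x|)^{-d-1}\rho(N_z).
\end{equation}

(i) Take $Z=A_x$ and average over $x$. By Eq.~(\ref{rest}),
\[
|\bar\rho(A)-\bar\omega(A)-\bar\rho(A^\flat)|\le Cn(\rho).
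\]
By Eqs.~(\ref{T}), (\ref{amp}) and concavity,
$|\bar\rho(A^\flat)|\le C\sqrt{n(\rho)}$. As $n$ is bounded, (i) follows.

(ii) Test the diagonality of $A$ on the local operators $|\Omega\rangle\langle\psi|$
with $\psi\in\Ran\Pi_{z,r}$. This gives $\sum_x\Pi_{z,r}A_x\Omega=0$ for all $z$ and
$r$. Resumming from $x$ to $z$, which Eq.~(\ref{amp}) permits, gives
$\bar\rho(A^\flat)=0$.

(iii) Return to the original frame, carrying the map $\flat$ along by $\Phi$.
Eq.~(\ref{flat}) remains true with a larger $k'$. Constants are diagonal, so we may
assume $\omega(A_x)=0$. Let $\cR=\int_0^\infty e^{-t}e^{t\lin^*}dt$, so that
$\lin^*\cR=\cR-1$. By Eq.~(\ref{var2}),
\[
\sd(\cR^jA_x)\le C(1+g_1^2)^{-j/2}.
\]
On the other hand, $\cR^j$ is the average of $e^{t\lin^*}$ with the weight
$t^{j-1}e^{-t}/(j-1)!$. So Prop.~\ref{prop:LR} gives
$\|\cR^jA_x\|_{x,k}\le C_kj^{k/\beta}$. By Eq.~(\ref{flat}) the series
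\[
Y_x=-\sum_{j\ge1}(\cR^jA_x)^\flat
\]
converges in all the norms, uniformly in $x$, and defines an extensive observable. By
Prop.~\ref{prop:var}, $\omega(\cR^jA_x)=0$, and $(\lin^*Z)\Omega$ depends only on
$Z\Omega$. Hence
\[
(\lin^*Y_x)\Omega=\sum_{j\ge1}(\cR^{j-1}A_x-\cR^jA_x)\Omega=A_x\Omega .
\]
Each $A_x-\lin^*Y_x$ is thus self-adjoint and annihilates $\Omega$, so $A-\lin^*Y$ is
diagonal. Finally, average $Y$ over the gauge group generated by $Q$. That group
commutes with $\lin^*$ and preserves $A$, $\omega$ and the norms. The average is
neutral and has the same property.
\end{proof}

\end{document}
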